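\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\newcommand{\id}{\mathrm{id}}
\newcommand{\J}{\mathfrak{I}}
\newcommand{\s}{\underline{s}}
\newcommand{\Ss}{\underline{S}}
\newcommand{\Rh}{\hat{\mathcal{R}}_\theta}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dev}{dev}

\title[A quantitative word property for twisted involutions]{A quantitative word property for twisted involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

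\begin{document}

\begin{abstract}
Hansson and Hultman found a short list of moves which, together with the braid moves, connect the reduced $\underline{S}$-expressions (or involution words) for any twisted involution in a Coxeter group. We show that two such expressions with $k$ letters are always connected by $O(k^2)$ braid moves and $O(k)$ moves from their list, with constants that depend neither on the group nor on the twist. Both orders of growth are optimal. In a fixed Coxeter group of finite rank, we moreover determine the number of moves required by each individual twisted involution, up to a constant factor. The worst case is at most linear if the group is word hyperbolic, and quadratic otherwise.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $(W,S)$ be a Coxeter system. The \emph{word property} of Matsumoto~\cite{Matsumoto} and Tits~\cite{Tits} says that the reduced words for an element of $W$ form a connected graph, whose edges are the \emph{braid moves} $ss's\cdots \leftrightarrow s'ss'\cdots$, with $m(s,s')$ letters on each side. Autord and Dehornoy~\cite{A-D} showed that the largest diameter of such a graph in the symmetric group $S_n$ has order $n^4$. Reiner and Roichman~\cite{R-R} computed the diameter exactly for the longest elements of types $A$ and $B$. This paper treats the diameter problem for twisted involutions.

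Let $\theta$ be an automorphism of $(W,S)$ with $\theta^2=\id$. The \emph{twisted involutions} are the elements of
\[
\J(\theta)=\{w \in W \mid \theta(w)=w^{-1}\}.
\]
They arise in the work of Richardson and Springer~\cite{R-S,Springer} on Borel orbits in symmetric varieties. Each $w\in\J(\theta)$ is represented by words in an alphabet $\Ss=\{\s \mid s\in S\}$, as recalled in Section~\ref{notation}. The shortest such words are its \emph{reduced $\Ss$-expressions}. They form the set $\Rh(w)$, and their common length is the \emph{rank} $\rho(w)$.

Braid moves preserve $\Rh(w)$, but further moves are needed to connect it. For $\theta=\id$, these were found by Hu and Zhang~\cite{H-Z,H-Z2} in the classical types. Marberg~\cite{Marberg1} dealt with all finite and affine types, and Hamaker, Marberg, and Pawlowski~\cite{H-M-P} gave a large set of moves that works in general. A minimal set for arbitrary $(W,S)$ and $\theta$ was found by Hansson and Hultman. Suppose $J\subseteq S$ is $\theta$-stable and generates a finite group $W_J$, with longest element $w_0(J)$. An \emph{initial move} for $J$ exchanges a prefix that belongs to $\Rh(w_0(J))$ for another member of that set.

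\begin{Thm}[{\cite[Theorems 1.2 and 4.1]{H-H}}] \label{HH}
Every set $\Rh(w)$ is connected by the braid moves together with one suitably chosen initial move for each $\theta$-stable $J\subseteq S$ of the following kinds:
\begin{itemize}
\item type $B_3$, $D_4$, $H_3$, or $I_2(m)$, $3\le m<\infty$, with $\theta|_J=\id$;
\item type $A_3$ or $I_2(m)$, $2\le m<\infty$, with $\theta|_J\ne\id$.
\end{itemize}
\end{Thm}

We fix these moves as in \cite[Theorem 4.1]{H-H} and call them \emph{list moves}. The \emph{length} of a move is the number of letters it replaces. Let $\diam(w)$ be the diameter of the graph on $\Rh(w)$ whose edges are the braid moves and the list moves.

Marberg~\cite{Marberg2} has extended Theorem~\ref{HH} to primed words and to Hecke words. Like Theorem~\ref{HH}, his results assert connectedness only. The proof in \cite{H-H} calls on its induction hypothesis several times for each letter, so unwinding it gives an exponential bound on $\diam(w)$. We know of no better general bound in the literature. Our main result gives the true order of growth, for both kinds of moves at once.

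\begin{Thm} \label{MT}
There is an absolute constant $c$ with the following property. Let $(W,S)$ be any Coxeter system, let $\theta$ be any involutive automorphism, and let $w\in\J(\theta)$ have rank $k$. Then any two reduced $\Ss$-expressions for $w$ are connected by a sequence that consists of
\begin{itemize}
\item at most $ck^2$ braid moves, and
\item list moves of total length at most $ck$.
\end{itemize}
For every $k\geq 1$, there is an involution of rank $k$ in $S_{k+1}$ for which $\binom k2$ moves are necessary, including at least $k-1$ list moves.
\end{Thm}

In a fixed group, we can also find the order of magnitude of $\diam(w)$ for every single $w$. Each reduced word for $w\in W$ orders the inversions of $w$ linearly. Let $\chi(w)$ be the number of pairs of inversions that occur in both orders as the reduced word varies. This is a variant of the number of codimension two flats used in \cite{R-R}.

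\begin{Thm} \label{each}
If $S$ is finite, there is a constant $c_W>0$ such that, for all $w\in\J(\theta)$,
\[
c_W^{-1}\,(1+\chi(w)) \le 1+\diam(w) \le c_W\,(1+\chi(w)).
\]
\end{Thm}

\begin{Remarks}
Theorem~\ref{HH} enters the proof of the upper bound in Theorem~\ref{MT} only for finite groups of rank at most $15$. The constant $c$ depends on the diameters in those groups, and we do not determine its best value.

The constant in Theorem~\ref{each} cannot be made independent of $W$; see Proposition~\ref{right}.
\end{Remarks}

The paper is organised as follows. Section~\ref{notation} describes reduced $\Ss$-expressions as galleries in the Tits cone. The upper bounds of Theorem~\ref{MT} are proved in Section~\ref{proof}. Section~\ref{necessary} contains the example that shows them to be optimal, and the proof of Theorem~\ref{each}. In Section~\ref{special}, we consider classical, hyperbolic, and right-angled groups.

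\section{Notation and preliminaries} \label{notation}

Standard facts about Coxeter groups are taken from \cite{B-B,Davis}. For $w\in\J(\theta)$ and $s\in S$, put
\[
w\s=\begin{cases}ws & \text{if $\theta(s)w=ws$,}\\ \theta(s)ws & \text{otherwise.}\end{cases}
\]
The word $[\s_1\cdots\s_k]$ represents $(\cdots(e\s_1)\cdots)\s_k$. Clearly, $\ell(w)\le2\rho(w)$. We usually omit the underlining.

\begin{Lemma}[{\cite[Lemma 3.8]{Hultman}, \cite[Section 1]{H-M-P}}] \label{basic}
Let $w\in\J(\theta)$. Then $\rho(w\s)=\rho(w)-1$ if $\ell(ws)<\ell(w)$, and $\rho(w\s)=\rho(w)+1$ otherwise. The members of $\Rh(w)$ are reduced words in $W$, and $\Rh(w)$ is closed under braid moves.
\end{Lemma}

All letters used in $\Rh(w)$ lie in the support of $w$, which is finite and $\theta$-stable. We therefore assume from now on that $S$ is finite.

Let $V$ be the standard geometric representation, with bilinear form $(\cdot,\cdot)$ and root system $\Phi$. The roots are unit vectors, and $\theta$ acts on $V$ by permuting the simple ones. We regard roots as linear forms on $V^*$; their kernels are the \emph{walls}. A vector $v\in V$ also denotes the point $(v,\cdot)$ of $V^*$. Let $C\subset V^*$ be the open fundamental chamber and $U$ the interior of the Tits cone. The cone $U$ is convex, and the walls are locally finite in it. For $z\in U$, the set
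\[
\Phi_z=\{\alpha\in\Phi\mid\alpha(z)=0\}
\]
is a finite root system. If $z$ is in the closure of $uC$, then $u^{-1}\Phi_z$ is the root system of some $W_J$. Seen from a chamber $X$, the \emph{gate} of $z$ is the unique chamber that has $z$ in its closure and is not separated from $X$ by any wall through $z$.

The step from $uC$ to $usC$ has \emph{type} $s$. The \emph{word} of a gallery lists the types of its steps \emph{from right to left}. Thus an initial move alters the last steps of a gallery. The words of the minimal galleries between two given chambers are the reduced words for one element of $W$.

The terms real and complex in the next definition are borrowed from \cite{R-S}.

\begin{Defn}
A \emph{position} is a pair $(X,\sigma)$, where $X=u^{-1}C$ is a chamber and $\sigma\in\theta W\subseteq GL(V)$ satisfies $\sigma^2=1$. Its \emph{value} is the $y\in\J(\theta)$ for which $u\sigma u^{-1}=\theta y$. Among the roots that are positive on $X$, those that are negative on $\sigma X$ form the set $N(X,\sigma)$, and the others form $P(X,\sigma)$. The \emph{real} roots are the elements of
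\[
R(\sigma)=\{\alpha\in\Phi\mid\sigma\alpha=-\alpha\}.
\]
Suppose the wall of $\alpha\in N(X,\sigma)$ bounds $X$, and let $s_\alpha$ be the reflection in it. The \emph{descent across $\alpha$} leads to $(s_\alpha X,\sigma s_\alpha)$ if $\alpha$ is real, and to $(s_\alpha X,\sigma)$ otherwise. It is called \emph{real} or \emph{complex} accordingly.
\end{Defn}

The set $uN(X,\sigma)$ is the inversion set of $y$, so $|N(X,\sigma)|=\ell(y)$.

\begin{Lemma} \label{descent}
Let $(X,\sigma)$ have value $y$. Then $\Rh(y)$ consists of the words of the maximal sequences of descents from $(X,\sigma)$. Suppose the descent across $\alpha$ leads to $(X',\sigma')$, and write $N,P$ and $N',P'$ for the sets before and after it.
\begin{enumerate}
\item If it is complex, then $N'=N\setminus\{\alpha,-\sigma\alpha\}$ and $P'=P\cup\{-\alpha,-\sigma\alpha\}$.
\item If it is real, then $\sigma'X'=\sigma X$, $N'=N\setminus\{\alpha\}$, and $P'=P\cup\{-\alpha\}$. Both $N'$ and $P$ are stable under $s_\alpha$. Moreover, $\sigma'$ fixes $\alpha$ and agrees with $\sigma$ on $\alpha^\perp$, so $R(\sigma')=R(\sigma)\cap\alpha^\perp$.
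\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $X=C$ and $\sigma=\theta y$. The simple root of $s$ lies in $N$ precisely when $\ell(ys)<\ell(y)$, and it is then real precisely when $\theta(s)y=ys$. The new value is $ys$ in the real case and $\theta(s)ys$ in the complex case. Lemma~\ref{basic} now gives the first claim.

In a complex descent, $X$ and $\sigma X$ cross the distinct walls of $\alpha$ and $\sigma\alpha$, which gives (1). In a real descent, the wall of $\alpha$ bounds both $X$ and $\sigma X$. Hence $s_\alpha$ preserves the signs, on both chambers, of every root other than $\pm\alpha$. The rest of (2) is immediate.
\end{proof}

\section{A quadratic word property for reduced \texorpdfstring{$\Ss$}{S}-expressions} \label{proof}

In this section, $k$ is fixed, all expressions have at most $k$ letters, and all implied constants are absolute. A braid move has \emph{cost} $1$, and a list move of length $l$ has cost $kl$. Both upper bounds of Theorem~\ref{MT} follow if two expressions can always be connected at cost $O(k^2)$.

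\subsection{Geometric lemmas}

Let $p$ lie in a chamber and let $z\in U$. Travel in a straight line from $p$ towards $z$, stopping just short of $z$. The journey ends in the gate of $z$, and it crosses the walls of the roots with $\alpha(p)>0>\alpha(z)$. Which of two such roots $\alpha,\alpha'$ is met first is decided by the sign of
\begin{equation} \label{order}
f_{\alpha,\alpha'}(p,z)=\alpha(p)\alpha'(z)-\alpha'(p)\alpha(z).
\end{equation}
We call $p$ \emph{generic for $z$} if no two walls are crossed at the same time. We then obtain a minimal gallery, whose word is denoted $\Gamma(z,p)$.

Call $p$ \emph{generic for a segment} in $U$ if it is generic for the endpoints, for every point where the segment meets a wall that does not contain it, and for all but finitely many other points. Since \eqref{order} is bilinear, this holds for all $p$ in a given chamber outside finitely many hyperplanes.

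Straight galleries correspond to the coherent monotone paths of Billera and Sturmfels; see \cite[Section 2]{R-R}. The first two lemmas concern ordinary reduced words and serve only as tools.

\begin{Lemma} \label{triangle}
Let $q,x,p$ lie in chambers, and suppose that no wall separates $x$ from both $q$ and $p$. If the three words are defined, then $\Gamma(q,x)\Gamma(x,p)$ can be turned into $\Gamma(q,p)$ with at most one braid move for each pair of walls that the two galleries cross in different orders.
\end{Lemma}

\begin{proof}
Assume $|S|\ge2$. After a small perturbation, the triangle $qxp$ is non-degenerate and in general position with respect to the walls and their intersections. Each wall that meets it does so in a chord from the side $qp$ to one of the other sides. Sweep the triangle with broken lines $q\,x'\,p$, where $x'$ moves from $x$ to the side $qp$ along a segment that avoids the points where chords meet. Each broken line crosses each chord once. The word changes only when a point $z$ where chords meet is passed. There $\Phi_z$ has rank two, and the change is a braid move which reverses the order of the walls through $z$. Two chords meet at most once, so no pair is reversed twice.
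\end{proof}

\begin{Lemma} \label{ordinary}
Two reduced words for an element of length $l$ are connected by at most $2l^2$ braid moves.
\end{Lemma}

\begin{proof}
Choose points $p_0,\dots,p_l$ in general position, one in each chamber of a minimal gallery. It suffices to show that its word can be turned into $\Gamma(p_l,p_0)$ in $l(l-1)$ moves. This is clear for $l\le1$. Otherwise, let $a=\lfloor l/2\rfloor$ and $b=\lceil l/2\rceil$. By induction, we reach $\Gamma(p_l,p_a)\Gamma(p_a,p_0)$ in $a(a-1)+b(b-1)\le\binom l2$ moves. By Lemma~\ref{triangle}, another $\binom l2$ moves suffice.
\end{proof}

\begin{Defn}
An \emph{anchor} of $(X,\sigma)$ is a point $z\in U$ such that $\sigma z=z$ and $\alpha(z)>0$ for all $\alpha\in P(X,\sigma)$. It is \emph{regular} if $\Phi_z=R(\sigma)$.
\end{Defn}

Let $F$ be the fixed space of $\sigma$ in $V^*$. The anchors form a convex open subset of $F$, which contains $p+\sigma p$ for $p\in X$. A vector of $V$ vanishes on $F$ precisely when $\sigma$ negates it, and only roots in the finite set $\pm N(X,\sigma)$ can vanish at an anchor. So all anchors outside finitely many hyperplanes of $F$ are regular.

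The next lemma is a geometric form of Springer's decomposition $w=\theta(u)^{-1}w_0(J)u$ of a twisted involution~\cite{Springer}.

\begin{Lemma} \label{anchor}
Let $z$ be an anchor of $(X,\sigma)$. Every minimal gallery from $X$ to the gate of $z$ is a sequence of complex descents. The last position still has $z$ as an anchor, and its value is $w_0(J)$, where $W_J$ corresponds to $\Phi_z$.
\end{Lemma}

\begin{proof}
The first root $\alpha$ that is crossed satisfies $\alpha(z)<0$. So it is not in $P(X,\sigma)$, and it is not real. Since $(\sigma\alpha)(z)=\alpha(z)$, Lemma~\ref{descent}(1) shows that $z$ remains an anchor. By induction, we may assume that $z$ lies in the closure of $X$, and hence in that of $\sigma X$. Then all roots in $N(X,\sigma)$ vanish at $z$, and no root in $P(X,\sigma)$ does. Thus $N(X,\sigma)$ is the set of positive roots of $\Phi_z$.
\end{proof}

We now describe how to continue from the gate. All subsystems of $\Phi_z$ are given the positive system determined by $X$.

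\begin{Defn}
Let $z$ be an anchor of $(X,\sigma)$. For a sequence of vectors $\vv=(v_1,\dots,v_r)$, put $\Psi_0=\Phi_z$ and $\Psi_i=\Psi_{i-1}\cap v_i^\perp$. We call $\vv$ a \emph{cascade} of $\Phi_z$ if $\Psi_r=\emptyset$ and each $v_i$ is either a real simple root of $\Psi_{i-1}$, or a non-zero $\sigma$-fixed vector in the span of $\Psi_{i-1}$.
\end{Defn}

A cascade of $R(\sigma)$ consists of roots only, and it can be built by choosing simple roots freely.

A cascade gives rise to reduced $\Ss$-expressions as follows. First take a minimal gallery from $X$ to the gate of $z$; this is the \emph{stem}. Suppose inductively that we have reached the gate of an anchor $z'$ with $\Phi_{z'}=\Psi_{i-1}$. If $v_i$ is a root, make the real descent across it. In either case, Lemma~\ref{descent} shows that $z'-\varepsilon v_i$ is an anchor of the current position for small $\varepsilon>0$. Its root system is $\Psi_i$, and on the span of $\Psi_i$ the current involution still agrees with $\sigma$. Take a minimal gallery to its gate. The steps made on account of $v_i$ form the \emph{layer} of $v_i$; they only cross walls of $\Psi_{i-1}\setminus\Psi_i$. By Lemma~\ref{anchor}, the value after the last layer is $e$.

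Let $E(z;\vv)$ be the set of reduced $\Ss$-expressions obtained in this way. They are reduced words for a single element of $W$. Each consists of a \emph{core} in $\Rh(w_0(J))$, made up of the layers, followed by the word of the stem. Three consequences of the construction will be used.

\begin{enumerate}
\item[(E1)] The possible cores depend only on the gate, on $\Phi_z$, and on $\vv$. When working on a core, we may therefore assume that $W=W_J$, that $X=C$ with value $w_0$, and that $z=0$. In this situation we write $E(\vv)$.
\item[(E2)] Suppose $\Phi_z$ is an orthogonal union of $\sigma$-stable subsystems, and each entry of $\vv$ lies in the span of one of them. Then the layer of an entry uses only letters that belong to its subsystem, and it depends only on the entries in that subsystem.
\item[(E3)] Let $z'$ be a regular anchor close to a non-regular anchor $z$. Define $v$ in the span of $\Phi_z$ by $(\alpha,v)=-\alpha(z')$ for $\alpha\in\Phi_z$. If $\bb$ is a cascade of $R(\sigma)$, then $E(z;v,\bb)$ consists of the words in $E(z';\bb)$ whose stem passes through the gate of $z$. When $z'$ moves through $z$ along a line, $v$ changes sign, up to scaling.
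\end{enumerate}

The following lemma is the reason why our constants do not depend on the number of real descents.

\begin{Lemma} \label{four}
Let $\beta_1,\dots,\beta_j$ be the roots crossed by the first $j$ real descents in a sequence of descents. If $\alpha$ still belongs to $N$ just after $\beta_j$ has been crossed, then $(\alpha,\beta_i)\ne0$ for at most four $i\le j$.
\end{Lemma}

\begin{proof}
Let $(X,\sigma)$ be the first position and $N_0=N(X,\sigma)$. Let $N_i$ be the set $N$ just after $\beta_i$ has been crossed. By Lemma~\ref{descent}, the $\beta_i$ are mutually orthogonal, the sets $N_i$ decrease, and $N_i$ is stable under $s_{\beta_i}$. Let $G$ be the finite abelian group generated by the $s_{\beta_i}$. Applying reflections in order of decreasing index, we find that $G\alpha\subseteq N_0$.

For $p\in X$, the root $\alpha$ is therefore positive at $\sum_{g\in G}gp$ and negative at $\sum_{g\in G}g\sigma p$. It vanishes at some $G$-fixed point $z\in U$ between the two. So the finite system $\Phi_z$ contains $\alpha$ and all the $\beta_i$. The claim is clear if the component of $\Phi_z$ that contains $\alpha$ has rank at most four. Otherwise it has type $A$, $B$, $D$, or $E$. Then every non-zero $(\alpha,\beta_i)^2$ is at least $1/4$, whereas $\sum_i(\alpha,\beta_i)^2\le1$.
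\end{proof}

\subsection{Lemmas for finite groups} \label{finite}

In this subsection, $W$ is finite and $(C,\sigma)$ has value $w_0$. Thus $-\sigma$ permutes the simple roots, and $|\Phi^+|\le2k$. We begin with two observations about cost.

\begin{enumerate}
\item[(C1)] If $W$ has rank at most $15$ and all $m(s,s')\le5$, then any two members of $\Rh(w_0)$ are connected at cost $O(k)$. This follows from Theorem~\ref{HH}, since there are only finitely many such groups. In type $I_2(m)$ there are just two expressions, and they are connected at cost at most $mk$.
\item[(C2)] Consider an expression $\mathbf{x}\,\epsilon\,\mathbf{y}$. Suppose the letters of $\epsilon$ lie in a $\theta$-stable set $J$, while those of $\mathbf{x}$ lie outside $J$ and commute with $J$. Then a sequence of moves on $\epsilon$ can be carried out inside $\mathbf{x}\,\epsilon\,\mathbf{y}$ at no more than three times the cost. Indeed, for a list move of length $l$, we commute $l$ letters to the front, make the move, and commute them back.
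\end{enumerate}

\begin{Lemma} \label{small}
Suppose the fixed space of $\sigma$ is a line $\mathbb{R}v$. Let $\Phi'$ be the union of the components of $\Phi$ that contain non-real roots, and let $\nu=|\Phi^+\setminus R(\sigma)|$. Then $\Phi'$ has type $I_2(m)$, $m\geq 2$, or $A_3$, or $D_n$. If its rank is at most $15$ and $\bb$ is any cascade of $R(\sigma)$, then each word in $E(v,\bb)$ can be turned into a word in $E(-v,\bb)$ at cost $O(\nu k)$.
\end{Lemma}

\begin{proof}
The diagram automorphism $-\sigma$ interchanges two nodes and fixes the others, which gives the list of types. Since $w_0$ preserves components, $\Phi'$ is $\theta$-stable. Under the assumption on the rank, the word has $O(\nu)$ letters that belong to $\Phi'$. Commute them to the front, where they form an expression for the longest element of that factor. By (C1), we may replace it by the one that $(-v,\bb)$ prescribes. Now commute the letters to their proper places. By (E2), the other letters need no change.
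\end{proof}

The \emph{classical systems on $n$ coordinates} are those of types $A_{n-1}$, $B_n$, and $D_n$. Up to scaling, their positive roots are $e_j-e_i$ for $i<j$, together with $e_j+e_i$ in types $B$ and $D$, and $e_i$ in type $B$. The \emph{support} of a vector is the set of indices of its non-zero coordinates.

\begin{Lemma} \label{swap}
Let $\Phi$ be classical on $n$ coordinates. Suppose the cascades $\vv$ and $\vv'$ differ by interchanging adjacent entries $v,v'$ with disjoint supports, each of which is a root or $\pm e_1$. Suppose also that $\sigma$ negates every vector orthogonal to $v$ and $v'$. Then each word in $E(\vv)$ can be turned into a word in $E(\vv')$ at cost $O(k)$.
\end{Lemma}

\begin{proof}
The layers of the earlier entries are left alone. By (E1), we may pass to the subsystem orthogonal to those entries and write $\vv=(v,v',\cc)$. Those of $v,v'$ that are roots are then simple, real, and orthogonal. Descending across them leads to a position $(X,\sigma')$, where the fixed space of $\sigma'$ is spanned by $v$ and $v'$. All points $-tv-t'v'$ with $t,t'>0$ are anchors of this position. For small $\varepsilon$, the anchors $z_0=-v-\varepsilon v'$ and $z_1=-\varepsilon v-v'$ are regular.

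Let $T$ be the union of the two supports, so $|T|\le4$. Only $O(n)$ roots have support that meets $T$. By Lemma~\ref{ordinary}, a minimal gallery that crosses no other walls can be rerouted at cost $O(n^2)=O(k)$. The layers of $v$ and $v'$ form such a gallery, from $C$ to the gate of $z_0$. Reroute it through $X$. The part of the word beyond $X$ now lies in $E(z_0;\cc)$. By symmetry, it remains to reach $E(z_1;\cc)$.

Move the anchor along the segment from $z_0$ to $z_1$. Every point $\zeta$ of the segment has support $T$. A root has at most two non-zero coordinates, so each root in $\Phi_\zeta$ is supported either in $T$ or outside $T$. Roots of the second kind are real and orthogonal to those of the first kind. Hence only $O(1)$ points $\zeta$ are non-regular, and for these, the components of $\Phi_\zeta$ with non-real roots are supported in $T$. Moreover, the $\sigma'$-fixed vectors in the span of $\Phi_\zeta$ are orthogonal to $\zeta$, so they form a line. At each such $\zeta$, reroute the stem through the gate of $\zeta$ and apply (E3) and Lemma~\ref{small}, with $\nu=O(1)$. This costs $O(k)$.
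\end{proof}

In a classical system, let the \emph{block} $\pi_j$ be the sequence $(e_j-e_{j-1})$ in type $A$, and $(e_j-e_{j-1},\,e_j+e_{j-1})$ in types $B$ and $D$. The roots orthogonal to $\pi_j$ are those whose support avoids $\{j-1,j\}$. The first entry of a block is simple in every subsystem that contains it. Once the first entry has been used in a cascade, the second spans a component of type $A_1$, and so it is simple too.

\begin{Defn}
Suppose that all roots are real. A cascade of a classical system on $n\ge10$ coordinates is \emph{standard} if, for some choice of coordinates as above, it begins with $\pi_n,\pi_{n-2},\dots$, continuing as long as the index is at least $10$. All cascades of other irreducible systems are standard. In general, a standard cascade is a concatenation of standard cascades of the components, in any order.
\end{Defn}

\begin{Lemma} \label{flip}
If $\bb$ is standard, then Lemma~\ref{small} holds without the assumption on the rank.
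\end{Lemma}

\begin{proof}
We may assume that $\Phi'$ has type $D_n$ with $n\ge16$, and that $v=\pm e_1$. The real roots of $\Phi'$ form a system of type $D_{n-1}$ on the coordinates $2,\dots,n$, and $\nu=2(n-1)$. The entries of $\bb$ in this system are consecutive. Commute the layer of $v$ next to their layers, at cost at most $\nu k$; this is undone at the end. By (E2) and (C2), we may now assume that $\Phi=\Phi'$.

Coordinates on $D_{n-1}$ are unique up to the sign of $e_2$. So $\bb$ begins with the blocks $\pi_j$ for which $j\equiv n \pmod 2$ and $j\ge11$. Move $v$ past their entries, one at a time. All intermediate sequences are cascades, so this costs $O(nk)$ by Lemma~\ref{swap}. The layers of $v$ and of the entries after it now form a prefix that represents the longest element in type $D_l$ for some $l\le10$. Use (C1) to replace $v$ by $-v$, and move $-v$ back to the front of the cascade.
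\end{proof}

\begin{Lemma} \label{insert}
Suppose that all roots are real. Let $\bb$ be a standard cascade of $\Phi$, let $\beta$ be a simple root, and put $\nu=|\Phi^+\setminus\beta^\perp|$. Then $\Phi\cap\beta^\perp$ has a standard cascade $\bb'$ such that each word in $E(\beta,\bb')$ can be turned into a word in $E(\bb)$ at cost $O(\nu k)$.
\end{Lemma}

\begin{proof}
We obtain $\bb'$ from $\bb$ by replacing only the part that lies in the component of $\beta$. The layer of $\beta$ has at most $\nu$ letters, so it can be commuted next to the other letters of that component at cost at most $\nu k$. By (E2) and (C2), we may thus assume that $\Phi$ is irreducible. If its rank is at most $15$, then (C1) applies with any standard $\bb'$; note that $m=O(\nu)$ in type $I_2(m)$.

Otherwise, $\Phi$ is classical on $n\ge16$ coordinates, and $\nu\ge n-1$. The support of $\beta$ is $\{1\}$ or $\{i,i+1\}$. The system $\Phi\cap\beta^\perp$ consists of the classical system on the other coordinates and possibly a component $A_1$. Let $\bb'$ begin with the root of that component, if there is one, and continue with a cascade that is standard for the remaining coordinates in their given order.

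Call $\pi_j$ \emph{common} if $j\equiv n\pmod 2$, $j\ge12$, and $\{j-1,j\}$ avoids the support of $\beta$. Both $\bb$ and $(\beta,\bb')$ contain all common blocks, in the same order. At most $15$ coordinates are not covered by the common blocks. All other entries are supported on these coordinates, so each of the two cascades has at most $15$ other entries. In either cascade, bring the common entries to the front one by one, preserving their order. This takes $O(n)$ interchanges of adjacent entries with disjoint supports. By the remarks on blocks, every intermediate sequence is a cascade, so Lemma~\ref{swap} applies, in both directions. The two resulting cascades differ only in a final part, which is a cascade of a classical system on at most $15$ coordinates. There, (C1) applies.
\end{proof}

\subsection{Proof of the main result} \label{bevis}

Let $W$ be arbitrary again. The plan is to bring every expression into a set $E(z;\bb)$, where $\bb$ is a fixed standard cascade, by pushing the real descents into the core one at a time. This forces the anchor to move, and the next lemma gives the price.

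A segment between regular anchors of $(X,\sigma)$ is \emph{transversal} if it avoids the finitely many subspaces of codimension at least two in $F$ that are cut out by roots in $N(X,\sigma)$. At a non-regular point $\zeta$ of such a segment, the $\sigma$-fixed vectors in the span of $\Phi_\zeta$ form a line.

\begin{Lemma} \label{slide}
Let $[z,z']$ be a transversal segment of anchors of $(X,\sigma)$, let $p\in X$ be generic for it, and let $\bb$ be a standard cascade of $R(\sigma)$. Suppose that exactly $\mu$ roots in $N(X,\sigma)$ are non-constant on the segment. Then each word in $E(z;\bb)$ with stem $\Gamma(z,p)$ can be turned into a word in $E(z';\bb)$ with stem $\Gamma(z',p)$ at cost $O(\mu k)$.
\end{Lemma}

\begin{proof}
Move the anchor from $z$ to $z'$, keeping the stem straight. As long as the anchor stays regular, its gate does not change, and we keep the core. If $x,x'$ are two such anchors and $\varepsilon$ is small, then $x+\varepsilon p$ and $x'+\varepsilon p$ lie in the gate and give the same straight words as $x$ and $x'$. So Lemma~\ref{triangle} changes the stem with at most one move for each pair of walls that changes order. The function \eqref{order} is affine along the segment. Hence a pair changes order at most once in total, and only if one of its roots is non-constant. Since $|N(X,\sigma)|\le2k$, these moves number at most $2\mu k$.

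Let $\zeta$ be a non-regular point, and let $\nu$ be the number of non-real positive roots in $\Phi_\zeta$. For $x$ close to $\zeta$, the word $\Gamma(x,p)$ consists of at most $\nu$ letters followed by $\Gamma(\zeta,p)$. By (E3) and Lemma~\ref{flip}, we can pass $\zeta$ at cost $O(\nu k)$. By Lemma~\ref{ordinary}, another $2\nu^2=O(\nu k)$ moves make the stem straight again. Each of these $\nu$ roots is non-constant and vanishes at no other point of the segment. So the numbers $\nu$ add up to at most $\mu$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{MT}]
Put $\sigma=\theta w$, so that $(C,\sigma)$ has value $w$. Fix a standard cascade $\bb_0$ of $R(\sigma)$. We claim that any $\epsilon\in\Rh(w)$ can be brought into $E(z_0;\bb_0)$, for some regular anchor $z_0$, at cost $O(k^2)$.

The claim suffices. If two expressions lead to the anchors $z_0$ and $z_0'$, choose a regular anchor $z$ for which both $[z_0,z]$ and $[z_0',z]$ are transversal. This only excludes finitely many proper subspaces of $F$. Lemmas~\ref{ordinary} and \ref{slide} take both expressions into $E(z;\bb_0)$, and Lemma~\ref{ordinary} connects the results.

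\smallskip
\emph{Step 1: choices.}
By Lemma~\ref{ordinary}, we may assume that the gallery of $\epsilon$ follows a straight line from a point $p_0\in C$. Let $\beta_1,\dots,\beta_r$ be the roots crossed by its real descents. Let $(X_0,\sigma_0)=(C,\sigma)$, and let $(X_j,\sigma_j)$ be the position just after $\beta_j$ has been crossed. Write $N_j$, $R_j$, $F_j$ for the corresponding sets and fixed spaces. Choose $p_j\in X_j$ on the line.

We have $R_j=R_{j-1}\cap\beta_j^\perp$. No wall of $R_{j-1}$ is crossed before that of $\beta_j$. Hence the positive system of $R_{j-1}$ is the one given by $C$, and $\beta_j$ is simple in it. Let $\bb_j$ be the standard cascade of $R_j$ that Lemma~\ref{insert} provides for $\bb_{j-1}$ and $\beta_j$.

Choose an anchor $z_r$ of the last position. It lies in the last chamber, since the value there is $e$. For $j=r,\dots,1$, put
\[
z_{j-1}=\tfrac12(z_j+s_{\beta_j}z_j)=z_j-\beta_j(z_j)\beta_j.
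\]
Then $z_j$ is an anchor of $(X_j,\sigma_j)$ for all $j$. For $j=r$, this holds because $P$ grows along descents. Suppose it holds for $j$. The point $z_{j-1}\in U$ is fixed by $\sigma_j$ and by $s_{\beta_j}$, hence by $\sigma_{j-1}$. The set $P$ just before $\beta_j$ is crossed is positive at $z_j$ and stable under $s_{\beta_j}$, so it is positive at $z_{j-1}$. This proves the assertion for $j-1$. It also shows that all points of $[z_j,z_{j-1})$ are anchors of $(X_j,\sigma_j)$, since $\beta_j(z_j)<0$.

The map $z_r\mapsto z_j$ is a linear surjection $F_r\to F_j$, and $[z_j,z_{j-1}]$ has the fixed direction $\beta_j$. By choosing $z_r$ outside finitely many proper subspaces, we can therefore make every $z_j$ regular, and every segment from $z_j$ to a regular point of $[z_j,z_{j-1})$ transversal. Finally, perturb the line so that $p_0$ is generic for $z_0$ and each $p_j$, $j\geq 1$, is generic for $[z_j,z_{j-1}]$.

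\smallskip
\emph{Step 2: the moves.}
Say that an expression is at \emph{stage $j$} if it equals $\epsilon'\,\Gamma(p_j,p_0)$, where $\epsilon'$ belongs to the set $E(z_j;\bb_j)$ for the position $(X_j,\sigma_j)$ and has stem $\Gamma(z_j,p_j)$. Since $R_r=\emptyset$, Lemma~\ref{ordinary} brings $\epsilon$ to stage $r$. Stage $0$ is our goal. We pass from stage $j$ to stage $j-1$ by three operations.

(a) Use Lemma~\ref{slide} to move the anchor from $z_j$ to $z_{j-1}-\varepsilon\beta_j$. For small $\varepsilon$, the word of the stem becomes $\mathbf{x}\,\Gamma(z_{j-1},p_j)$, where $\mathbf{x}$ only crosses walls through $z_{j-1}$.

(b) Put $q=z_{j-1}+\varepsilon p_j$, so that $\Gamma(q,p_j)=\Gamma(z_{j-1},p_j)$. Use Lemma~\ref{triangle} to replace $\Gamma(q,p_j)\Gamma(p_j,p_{j-1})$ by $\Gamma(q,p_{j-1})$. The only wall through $z_{j-1}$ that separates $p_j$ from $p_{j-1}$ is that of $\beta_j$. For small $\varepsilon$, we thus have
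\[
\Gamma(q,p_{j-1})=s\,\Gamma(z_{j-1},p_{j-1}),
\]
where $s$ is the step across $\beta_j$. Now $\mathbf{x}s$ is a layer of $\beta_j$. So the expression consists of a word in $E(z_{j-1};\beta_j,\bb_j)$ with stem $\Gamma(z_{j-1},p_{j-1})$, followed by $\Gamma(p_{j-1},p_0)$.

(c) Apply Lemma~\ref{insert} to the core of that word. This leads to stage $j-1$.

\smallskip
\emph{Step 3: the cost.}
Operation (a) costs $O(\mu_jk)$, where $\mu_j$ is the number of roots in $N_j$ that are not orthogonal to $\beta_j$. By Lemma~\ref{four}, $\sum_j\mu_j\le4|N_0|\le8k$.

Operation (c) costs $O((|R_{j-1}|-|R_j|)k)$. These terms add up to $O(k^2)$.

For (b), we count the pairs of walls that change order. Those that involve a wall between $p_j$ and $p_{j-1}$ number at most $k^2$, summed over all $j$. Any other such pair consists of roots $\alpha,\alpha'\in N_j$ for which the linear form $f_{\alpha,\alpha'}(\,\cdot\,,z_{j-1})$ has opposite signs at $p_j$ and $p_{j-1}$. Fix $\alpha$ and $\alpha'$, and let $h$ be the last index for which both lie in $N_h$. The forms for $z_j$ and $z_{j-1}$ coincide when $\beta_j$ is orthogonal to $\alpha$ and $\alpha'$. By Lemma~\ref{four}, the indices $1,\dots,h$ therefore split into at most nine intervals, on each of which the form stays the same. The points $p_j$ lie in order on a line, so each interval contains at most one change of sign. Hence (b) costs at most $k^2+9\binom{2k}{2}$ in total. This proves the claim.
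\end{proof}

\section{Necessary numbers of moves} \label{necessary}

We first complete the proof of Theorem~\ref{MT}.

\begin{Prop}
Let $W=S_{k+1}$, $s_i=(i,i+1)$, and $\theta=\id$. Then $[\s_1\cdots\s_k]$ and $[\s_k\cdots\s_1]$ are reduced $\Ss$-expressions for $(1,k+1)$. Connecting them takes at least $\binom k2$ moves, including at least $k-1$ list moves.
\end{Prop}

\begin{proof}
Both words represent $(1,k+1)$. Any expression for this element contains every generator, so the reduced ones contain each generator exactly once. The only moves available are therefore commutations and the list moves $[\s_i\s_{i+1}]\leftrightarrow[\s_{i+1}\s_i]$. Each reverses one pair of letters. All $\binom k2$ pairs have to be reversed, and $k-1$ of them do not commute.
\end{proof}

The rest of this section proves Theorem~\ref{each}. Implied constants may now depend on $(W,S)$.

Let $\sigma=\theta w$ and $k=\rho(w)$. Let $L$ be the set of chambers on minimal galleries from $C$ to $\sigma C=w^{-1}C$. The galleries of all members of $\Rh(w)$ lie in $L$. Two walls form a \emph{crossing pair} if minimal galleries from $C$ to $\sigma C$ meet them in both orders. There are $\chi(w)$ such pairs, and by the word property each is reversed by some braid move.

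For $x\in L$, let $H(x)$ be the set of walls between $C$ and $x$, and call $|x|=|H(x)|$ the \emph{level} of $x$. Ordered by inclusion of the sets $H(x)$, the set $L$ is an interval in the right weak order, and hence a lattice. It is reversed by $\sigma$. Put
\[
\delta(x,y)=|H(x)\setminus H(y)|,\qquad d(x,y)=\delta(x,y)+\delta(y,x).
\]
Then $d$ is the gallery distance, $\delta$ satisfies the triangle inequality, and $\delta(\sigma y,\sigma x)=\delta(x,y)$.

We need a theorem of Dehornoy, Dyer, and Hohlweg (\cite[Theorem 1.2]{D-D-H}, \cite[Theorem 1.1]{D-H}): some finite subset of $W$ contains $S$ and is closed under taking suffixes and existing joins in the right weak order. Let $\kappa$ be the largest length of one of its elements. The use we make of it is the subword reversing technique familiar from Garside theory; compare \cite{A-D}.

\begin{Lemma} \label{join}
For $x,y\in L$, both $d(y,x\vee y)$ and $d(x,x\wedge y)$ are at most $\kappa\,\delta(x,y)$. Any two minimal galleries from $C$ to $x$ are connected by $O(\chi(w))$ braid moves.
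\end{Lemma}

\begin{proof}
Let $s_1\cdots s_h$ be reduced, put $a_i=s_1\cdots s_i$, and let $t\in S$ be such that $a_h\vee t$ exists. The elements $b_i=a_i^{-1}(a_i\vee t)$ satisfy $b_0=t$ and $s_ib_i=s_i\vee b_{i-1}$. They all lie in the finite set above, so $\ell(b_i)\le\kappa$.

By translation, it follows that $x'\vee y$ rises by at most $\kappa$ levels when $x'$ rises by one step. It does not rise at all if the new wall is in $H(y)$. Letting $x'$ climb from $C$ to $x$ gives the bound for joins, and applying $\sigma$ gives the one for meets.

Now consider two minimal galleries from $C$ to $x$. Let the first have types $s_1,s_2,\dots$, and let the second start with a step of type $t$, across a wall that the first crosses at step $h$. Then $b_{h-1}=s_h$. For $i=h-1,\dots,1$, rewrite the factor $s_ib_i$ so that it starts with a word for $b_{i-1}$. This takes $O(h-1)$ moves, after which the galleries share their first step. The wall of that step forms a crossing pair with each of the $h-1$ walls that preceded it. Repeat the procedure with the remaining steps. No crossing pair is charged twice.
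\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{each}]
We recount the moves in Section~\ref{bevis}. The $\beta_j$ are orthonormal, so $r\le|S|$. Every change inside the word for an element $w_0(J)$ takes $O(1)$ moves, by Theorem~\ref{HH}. All other uses of Lemma~\ref{ordinary} can be replaced by Lemma~\ref{join}, and there are $O(1)$ of them. Each operation (b) takes at most $\chi(w)$ moves, and so do the changes of stem in one application of Lemma~\ref{slide}.

It remains to count the non-regular points $\zeta$ on a segment in Lemma~\ref{slide}. If $\alpha\in\Phi_\zeta$ is not real, then $\alpha$ and $\sigma\alpha$ have distinct walls, and these determine $\zeta$. All chambers around $\zeta$ lie in $L$, so the two walls form a crossing pair. Hence there are at most $\chi(w)$ such points.
\end{proof}

For the lower bound, consider two members of $\Rh(w)$ with galleries $(x_i)$ and $(u_i)$. If all moves have length at most $M$, then a move displaces at most $M$ chambers, each by at most $2M$. Therefore,
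\begin{equation} \label{area}
2M^2\diam(w)\ge\sum_{i=0}^k d(x_i,u_i).
\end{equation}
Consecutive terms differ by at most $2$, and the first is $0$. So if one term is at least $t$, then that term and the $\lfloor t/2\rfloor$ terms before it add up to at least $t^2/4$.

Call $x\in L$ \emph{admissible} if a sequence of descents leads from $(C,\sigma)$ to a position $(x,\sigma_x)$. By Lemmas~\ref{basic} and \ref{descent}, every minimal gallery from $C$ to $x$ is then such a sequence, with the same $\sigma_x$. So the admissible chambers form an order ideal. Put $x^*=\sigma_xx$. Then $x\le x^*$ in $L$, and a cover of $x$ is admissible precisely when it lies below $x^*$. A descent moves $x^*$ by at most one step. Passing through $x\wedge y$ and using Lemma~\ref{join}, we get
\begin{equation} \label{star}
d(x^*,y^*)\le\kappa\,d(x,y)\qquad\text{for admissible $x$ and $y$.}
\end{equation}

By Lemma~\ref{anchor}, we can fix a gallery $u_0,\dots,u_k$ for a member of $\Rh(w)$ whose first $n$ descents are complex, where $\ell(w)=2n+O(1)$. Thus $u_i^*=\sigma u_i$ for $i\le n$. For $|x|\le k$, define the \emph{deviation} $\dev(x)=d(x,u_{|x|})$. Put $\lambda=\kappa^2+2\kappa$.

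The next lemma says that a gallery can be steered away from $(u_i)$ wherever $L$ is wide, provided that it is built in the right direction.

\begin{Lemma} \label{steer}
There is a constant $\eta_0>0$ with the following property. Suppose some $z\in L$ of level $j$ has deviation $g\ge1$, and that $i=j+\lambda g$ is at most $n$. Call $x'$ \emph{far} if $\dev(x')\ge\eta_0g$ and $|x'|$ is within $\lambda g$ of $j$. Then at least one of the following holds:
\begin{enumerate}
\item every $x\in L$ of level $i$ lies weakly above a far chamber;
\item every admissible $x$ of level $j$ lies weakly below an admissible far chamber.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eta\in(0,1)$ be small in terms of $\kappa$, and put $\eta_0=\eta/(4\kappa)$. Suppose first that some $z'\le u_i$ with $|z'|\ge j-\kappa g$ has $\dev(z')\ge\eta g$. If $x$ has level $i$ and is not far, then $\delta(z',x)<\eta_0g$. By Lemma~\ref{join}, $z'\wedge x$ is within $\eta g/4$ of $z'$, and so it is far. Thus (1) holds.

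We may therefore assume that
\begin{equation} \label{thin}
\dev(z')<\eta g\quad\text{whenever $z'\le u_i$ and $|z'|\ge j-\kappa g$.}
\end{equation}
Suppose that (2) fails for $x$. Write $a\lesssim b$ if $\delta(a,b)=O(\eta g)$, with a constant that depends only on $\kappa$, and write $a\approx b$ if $a\lesssim b\lesssim a$.

Since $x$ is not far, we have $\delta(x,u_j)\le g$ and $\delta(z,x)\le g$. So $y=x\vee z$ has level at most $l=j+\kappa g$, and $\delta(y,u_j)\le(\kappa+1)g$. As $u_i\le\sigma u_j$, we get
\[
\delta(u_i,\sigma y)\le\delta(\sigma u_j,\sigma y)\le(\kappa+1)g.
\]
Hence $u_i\wedge\sigma y$ has level at least $i-\kappa(\kappa+1)g=l$. By \eqref{thin}, $u_l\lesssim\sigma y$, which means that $y\lesssim\sigma u_l$.

Let $x'$ be maximal among the admissible chambers between $x$ and $y$. Then $x'=y\wedge x'^*$. Its level $l'$ is at most $l$, and $x'\approx u_{l'}$ because $x'$ is not far. By \eqref{star},
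\[
y\lesssim\sigma u_l\le\sigma u_{l'}\approx x'^*.
\]
Lemma~\ref{join} gives $y\approx x'$. Consequently, $z\le y\approx u_{l'}\le u_i$, and so $z\approx z\wedge u_i$. The level of $z\wedge u_i$ is at least $j-\kappa g$, so \eqref{thin} yields $g=\dev(z)=O(\eta g)$. This is absurd for small $\eta$.
\end{proof}

\begin{Lemma} \label{few}
Let $x\in L$ and $t\ge1$. Only $O(t^2)$ crossing pairs are reversed by braid moves in $L$ that displace a chamber within distance $t$ of $x$.
\end{Lemma}

\begin{proof}
We use a standard colouring of the walls. By Selberg's lemma, $W$ has a torsion-free normal subgroup of finite index. Colour each wall by the coset of its reflection. Two distinct reflections of the same colour have a product of infinite order, so their walls are never a crossing pair. The walls of one colour are thus met in the same order by all minimal galleries from $C$ to $\sigma C$, and each $H(y)$ contains an initial segment of them. For $d(x,y)=O(t)$, the length of this segment varies by $O(t)$. So only $O(t)$ walls take part in the moves in question.
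\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{each}]
For $j\le n$, let $g_j$ be the largest deviation on level $j$ that does not exceed $(n-j)/\lambda$. If $g_j\ge1$, associate with $j$ the \emph{window} $[j-2\lambda g_j,\,j+2\lambda g_j]$. Go through these $j$ in order of decreasing $g_j$, and select each one whose window is disjoint from those already selected. Let $Q$ be the sum of $g_j^2$ over the selected $j$.

Build one gallery downwards from $u_k$ to $C$, through a far chamber in every selected window for which Lemma~\ref{steer}(1) holds. Build another by descents from $(C,\sigma)$, through a far chamber in every other selected window. Both give members of $\Rh(w)$. Comparing each with $(u_i)$ in \eqref{area}, we obtain $Q=O(\diam(w))$. It remains to show that $\chi(w)=O(1+Q)$.

By the symmetry $\sigma$, at least half of the crossing pairs are reversed by a braid move that displaces a chamber on a level $j\le\ell(w)/2$. Let $h(j)$ be the diameter of level $j$ of $L$. It is positive for the levels in question, and it changes by at most $2$ from one level to the next.

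If $j+\lambda h(j)\le n$, then $g_j\geq 1$ is the largest deviation on level $j$. The window of $j$ meets that of a selected $j'$ with $g_{j'}\ge g_j$. So all of level $j$ is within distance $O(g_{j'})$ of $u_{j'}$. By Lemma~\ref{few}, these levels account for $O(Q)$ pairs.

If other levels remain, let $h=h(j)$ be the largest of their diameters. All their chambers are within distance $O(h)$ of $u_n$, so they account for $O(h^2)$ pairs. Unless $h=O(1)$, the level $j'=j-\lfloor h/4\rfloor$ satisfies $n-j'\ge h/5$ and $h(j')\ge h/2$. It therefore contains a chamber of deviation at least $h/4$. Pass by braid moves from a gallery through $u_{j'}$ to a gallery through that chamber. The deviation on level $j'$ changes by $O(1)$ with each move, whence
\[
g_{j'}\ge h/(5\lambda)-O(1).
\]
The first level selected maximises $g_j$, so $h^2=O(1+Q)$.
\end{proof}

\section{Special cases} \label{special}

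We close with three consequences. Given $a\in W$, read a reduced word for $a$ from left to right. Starting from $e$, apply each letter $\s$ that raises the rank and skip the others. The result is the Demazure product $\hat a=\theta(a)^{-1}\circ a$; see \cite[Sections 1 and 2]{H-M-P}. It has a reduced word that ends with a reduced word for $a$. Therefore,
\begin{equation} \label{hat}
\ell(a)/2\le\rho(\hat a)\le\ell(a)\qquad\text{and}\qquad\chi(\hat a)\ge\chi(a).
\end{equation}

The first corollary is the twisted counterpart of the theorem of Autord and Dehornoy.

\begin{Cor}
In types $A_n$, $B_n$, and $D_n$, and for any $\theta$, we have $\diam(w_0)=\Theta(n^4)$ as $n\to\infty$.
\end{Cor}

\begin{proof}
The upper bound follows from Theorem~\ref{MT}. Choose disjoint subsets $I,I'\subset S$ of type $A$ and rank at least $n/3$. Every reduced $\Ss$-expression extends to one for $w_0$. By \eqref{hat}, there is a $b=\Theta(n^2)$ such that one member of $\Rh(w_0)$ begins with $b$ letters from $I$, and another with $b$ letters from $I'$. Let $(x_i)$ and $(u_i)$ be their galleries, and let $k=\rho(w_0)$.

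Consider a gallery from $x_{k-b}$ to $x_k$ that goes to $u_{k-b}$, follows $(u_i)$ to $u_k$, and continues to $x_k$. Its word has a reduced subword with the same product, and this subword consists of $b$ letters from $I$. Hence $d(x_{k-b},u_{k-b})+d(x_k,u_k)\ge b$. All moves have length at most $8$, so \eqref{area} gives $\diam(w_0)=\Omega(b^2)$.
\end{proof}

\begin{Cor}
Let $S$ be finite, and let $\Delta(k)$ be the maximum of $\diam(w)$ over all $w\in\J(\theta)$ of rank at most $k$. If $W$ is word hyperbolic, then $\Delta(k)=O(k)$. Otherwise, $\Delta(k)=\Theta(k^2)$.
\end{Cor}

\begin{proof}
In a hyperbolic group, geodesics with the same endpoints stay uniformly close. So $L$ has $O(k)$ elements, $\chi(w)=O(k)$, and Theorem~\ref{each} applies.

Suppose $W$ is not hyperbolic. By Moussong's theorem \cite[Section 12.6]{Davis}, some $W_J$ is either the direct product of two infinite standard parabolic subgroups, or irreducible affine of rank at least three. In both cases there are, for every $n$, commuting elements $a_1,a_2$ of length $O(n)$ such that $\ell(a_1a_2)=\ell(a_1)+\ell(a_2)$ and each has at least $n$ inversions that the other lacks. In the first case, take an element of length $n$ in each factor. In the second, take the $n$th powers of translations by positive multiples of two distinct fundamental coweights. Then $\chi(a_1a_2)\ge n^2$. The result follows from \eqref{hat} and Theorems~\ref{MT} and \ref{each}.
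\end{proof}

Finally, right-angled groups show that Theorem~\ref{each}, unlike Theorem~\ref{MT}, has no uniform version.

\begin{Prop} \label{right}
Among involutions $w$ in right-angled Coxeter groups, with $\theta=\id$, the ratio $(1+\diam(w))/(1+\chi(w))$ takes arbitrarily small values.
\end{Prop}

\begin{proof}
Let $S$ be a finite poset. Put $m(s,s')=2$ for incomparable elements and $m(s,s')=\infty$ for distinct comparable ones. The linear extensions of $S$ are the reduced words for an element $a$, and $\chi(a)$ is the number of incomparable pairs. By \cite[Proposition 5.2]{H-H}, these words are also reduced $\Ss$-expressions. There are no list moves, so they make up $\Rh(\hat a)$. Thus $\diam(\hat a)$ is the largest number of pairs that two linear extensions order differently. Brightwell and Keller~\cite{B-K} constructed posets for which this is an arbitrarily small fraction of the number of incomparable pairs. Now apply \eqref{hat}.
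\end{proof}

\end{document}
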